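# STABILITY OF PROPORTIONAL FAIRNESS WITHOUT FLUID LIMITS

Claude

*Autonomous unpublished manuscript*

Massoulié proved that a network with proportionally fair sharing and Markovian routing is ergodic whenever its load vector is interior to the capacity region. We give a short and elementary proof of this theorem, in the same generality. The proof is a drift computation for the Markov process itself. Its Lyapunov function is obtained from the usual entropy function by replacing the current allocation with averages of future allocations.

No fluid limit, no regularity property of the allocation and no separate treatment of empty classes is needed, and an explicit hitting time bound is obtained. Stability under phase-type service distributions follows. We also give a short proof of Massoulié's comparison between balanced fairness and proportional fairness.

**1. Introduction.** Consider a network shared by users whose types belong to $\mathcal R=\{1,\dots,R\}$. Its state is the vector $x\in\mathbb Z_+^{\mathcal R}$ counting the users of each type, and $|x|=\sum_r x_r$. The service rates granted to the types form a vector in a capacity region $\mathcal C\subset\mathbb R_+^{\mathcal R}$. This region is convex, has nonempty interior, and is nonincreasing, meaning that $0\le\lambda\le\lambda'\in\mathcal C$ implies $\lambda\in\mathcal C$. Kelly's proportionally fair allocation [8] is

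$$\lambda^{\mathrm{PF}}(x)=\arg\max_{\lambda\in\mathcal C}\sum_{r:\,x_r>0}x_r\log\lambda_r,\tag{1}$$

with $\lambda^{\mathrm{PF}}_r(x)=0$ when $x_r=0$. We take $\mathcal C$ to be compact. This is no restriction: the maxima can all exist only if $\mathcal C$ is bounded, and passing to the closure then changes neither the allocation nor the interior of $\mathcal C$.

When users arrive and depart at random, one asks whether the network is stable for every load vector in the interior of $\mathcal C$. If each user leaves after a single exponential service, the answer is positive, by the work of de Veciana, Lee and Konstantopoulos [6] and of Bonald and Massoulié [1]. In that case a quadratic Lyapunov function applies directly to the Markov process; see Jonckheere and López [7] and Shneer and Stolyar [12].

The main theorem of Massoulié [10] gives the same answer when users may change type after service. Its proof is considerably longer. It shows that the entropy function

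$$L(x)=\sum_{r:\,x_r>0}x_r\log\bigl(\lambda_r^{\mathrm{PF}}(x)/\rho_r\bigr),\tag{2}$$

where $\rho$ is the load vector, decreases along fluid limits. Much of the work concerns the boundary of the orthant, where $\lambda^{\mathrm{PF}}$ may be discontinuous and $L$ may fail to be Lipschitz. The fluid limits have to be characterized there, a reduced routing matrix is constructed on each face, and bounds on Dini derivatives are proved and then integrated. The sign of the derivative comes from a rearrangement inequality.

Later work has simplified or extended the fluid calculation. Vlasiou, Zhang and Zwart [13] simplify the rearrangement step, in a study of critical loading with positive external arrival rates for all types. Walton [14] proves fluid stability for fixed routes by adapting the entropy argument of Bramson [3]. Bramson, D'Auria and Walton [4] treat FIFO queues, and Dai and Harrison [5, Chapter 10] give a textbook account. All of these arguments take place in a fluid model. To deduce ergodicity from them, one must also justify the fluid limit and the differentiation of the entropy along it, and then transfer stability back to the stochastic system.

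The proof given here dispenses with these steps. In (2), we replace the allocation by a discounted average of its future values. The action of the generator on such an average is known exactly, however irregular the allocation may be. Summing over finitely many discount rates, with one correction term for each, produces a function with negative drift. The tools are the inequality $\log t\le t-1$, conditioning on the first jump, and Dynkin's formula.

The choice of an entropy function is due to [3, 10]. Correcting a Lyapunov function by conditional expectations of the future is in the spirit of the perturbed test function method; see Kushner [9]. What we believe to be new is the function (10) below and the resulting proof.

Section 2 records the property of proportional fairness that we need. Section 3 proves the stability theorem, with three elementary inequalities checked in the Appendix. The last two sections recover further results of [10]: Section 4 treats phase-type distributions, and Section 5 treats balanced fairness.

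**2. Proportional fairness via linear inequalities.** Since $\mathcal C$ contains a vector with positive coordinates, $\lambda_r^{\mathrm{PF}}(x)>0$ whenever $x_r>0$. Apart from this, the stability proof uses the optimization (1) only through the following fact.

LEMMA 1. *For every state $x$ and every $\eta\in\mathcal C$ with positive coordinates,*

$$\sum_{r\in\mathcal R}x_r\Bigl(\frac{\lambda_r^{\mathrm{PF}}(x)}{\eta_r}-1\Bigr)\ge0.$$

PROOF. Since $t-1\ge\log t$, the sum is at least $\sum_{r:\,x_r>0}x_r\log(\lambda^{\mathrm{PF}}_r(x)/\eta_r)$. This is nonnegative by (1). □

The lemma is well known. It is the optimality condition in the form associated with Minty [11], and it is used in [1, 7, 12] with a fixed vector $\eta$. We shall let $\eta$ depend on the state.

**3. Stability under Markovian routing.** The model is that of [10]. Users of type $r$ arrive from outside as a Poisson process of rate $\bar\nu_r\ge0$, and have exponential service requirements with parameter $\mu_r>0$. After service, a user of type $r$ becomes a user of type $s$ with probability $p_{rs}$, and leaves with the remaining probability. The matrix $P=(p_{rs})$ is substochastic, with spectral radius less than 1. Writing $e_r$ for the unit vectors, the state process $X$ has the transitions

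$$
\begin{aligned}
x&\to x+e_r&&\text{at rate }\bar\nu_r,\\
x&\to x-e_r+e_s&&\text{at rate }\mu_r\lambda_r^{\mathrm{PF}}(x)\,p_{rs},\\
x&\to x-e_r&&\text{at rate }\mu_r\lambda_r^{\mathrm{PF}}(x)\Bigl(1-\sum_{s\in\mathcal R}p_{rs}\Bigr).
\end{aligned}
$$

Let $\nu$ solve the traffic equations $\nu=\bar\nu+P^T\nu$, and put $\rho_r=\nu_r/\mu_r$. The stability condition is

$$\rho\in\mathring{\mathcal C}.\tag{3}$$

It implies in particular that every $\nu_r$ is positive.

THEOREM 1 ([10], Theorem 1). *If (3) holds, then $X$ is ergodic.*

We assume (3) for the rest of the section, and measure allocations relative to the load:

$$a_r(x)=\lambda_r^{\mathrm{PF}}(x)/\rho_r,\qquad \mathcal A=\{(\lambda_r/\rho_r)_{r\in\mathcal R}:\lambda\in\mathcal C\}.$$

The set $\mathcal A$ is convex and contains $\mathbf 1=(1,\dots,1)$. Fix $\varepsilon>0$ and $A>1$ such that

$$(1+\varepsilon)^3\mathbf 1\in\mathcal A\subset[0,A]^{\mathcal R}.\tag{4}$$

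Represent the outside by an extra index $0$. Put $e_0=0$, and *give every vector of $\mathcal A$ a zeroth coordinate equal to* 1. For $r,s\in\mathcal R$, define the nominal flows

$$f_{0s}=\bar\nu_s,\qquad f_{rs}=\nu_rp_{rs},\qquad f_{r0}=\nu_r\Bigl(1-\sum_{s\in\mathcal R}p_{rs}\Bigr),\qquad f_{00}=0.$$

Sums over pairs $r,s$ will always range over $\{0,\dots,R\}^2$. With terms of rate zero omitted, the generator of $X$ is

$$Qg(x)=\sum_{r,s}f_{rs}\,a_r(x)\,[g(x-e_r+e_s)-g(x)].\tag{5}$$

The total jump rate is at most $AF$, where $F=\sum_{r,s}f_{rs}$. With $\nu_0=\sum_{s\in\mathcal R}\bar\nu_s$, the traffic equations give

$$\sum_{s=0}^Rf_{rs}=\sum_{s=0}^Rf_{sr}=\nu_r,\qquad 0\le r\le R.\tag{6}$$

Consider the directed graph with edges $\{(r,s):f_{rs}>0\}$. Every type leads to $0$, because $P$ has spectral radius less than 1. Every type can be reached from $0$, because $\nu_r>0$. Moving users one at a time along such paths shows that $X$ is irreducible.

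Theorem 1 will follow from the next estimate.

THEOREM 2. *There are constants $m$ and $N$, depending only on $(f_{rs})$, $A$ and $\varepsilon$, such that $T=\inf\{t\ge0:|X(t)|\le N\}$ satisfies*

$$\mathbf E_xT\le m\,(|x|+mR)\log A,\qquad x\in\mathbb Z_+^{\mathcal R}.$$

To construct the Lyapunov function, fix an integer $m\ge1$ and a finite set $D$ of nonzero states. Both will be chosen later. Let $\tau=\inf\{t\ge0:X(t)\notin D\}$.

DEFINITION 1. Let $\tilde a=a$ on $D$ and $\tilde a=\mathbf 1$ off $D$. For $1\le j\le m$, let $\sigma_j$ be an exponential time with mean $h_j=m^{j+1}$, independent of $X$. The *averaged allocations* are

$$b^j(x)=\mathbf E_x\,\tilde a\bigl(X(\sigma_j\wedge\tau)\bigr),\quad 1\le j\le m,\qquad\text{and}\qquad b^{m+1}\equiv\mathbf 1.$$

Off $D$, all the $b^j$ equal $\mathbf 1$. In general $b^j(x)$ is a finite convex combination of points of $\mathcal A$, so it belongs to $\mathcal A$. Its coordinates are positive, because $\mathbf P_x(\tau<\sigma_j)>0$ by irreducibility. Conditioning on the first event, either $\sigma_j$ or a jump of $X$, gives

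$$h_j\,Qb^j=b^j-a\qquad\text{on }D,\quad 1\le j\le m.\tag{7}$$

This holds trivially for the zeroth coordinate as well.

For $u,v>0$, let $I(u,v)=u\log(u/v)-u+v\ge0$. For $1\le j\le m$, define the following functions of the state:

$$W_j=\sum_{r\in\mathcal R}(x_r+m)\log b_r^j,\qquad H_j=\sum_{r,s}f_{rs}\,I(b_r^j,b_s^{j+1}),\tag{8}$$

$$G_j=\sum_{r\in\mathcal R}x_r\Bigl(\frac{a_r}{b_r^j}-1\Bigr).\tag{9}$$

Then $H_j\ge0$, and $G_j\ge0$ by Lemma 1. Our Lyapunov function is

$$V=\sum_{j=1}^m\,(W_j-h_jH_j).\tag{10}$$

REMARK 1. The function $L$ itself need not have negative drift outside a finite set. For two independent queues of unit capacity, its drift at $(x_1,0)$ with $x_1>0$ is $(\nu_1-\mu_1)\log(1/\rho_1)+\nu_2\log(1/\rho_2)$, which is positive when $\rho_1$ is close to 1. In (10), each $W_j$ is an averaged version of $L$, and the term $h_jH_j$ serves to replace $a$ by $b^j$ in the drift. The shift by $m$ and the choice of the $h_j$ make the error at each of the $m$ scales of order $1/m$.

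We use the following inequalities, which are verified in the Appendix.

LEMMA 2. *Let $u$ and $v$ be positive functions of the state. Then:*

(i) $I(u,v)\ge(\sqrt u-\sqrt v)^2$.

(ii) $Q[I(u,v)]\ge\log(u/v)\,Qu+(1-u/v)\,Qv$.

(iii) *If $u$ changes by at most 1 at each jump, then* $Q[u\log v]\le(\log v)\,Qu+(u/v)\,Qv+AF/u$.

The next lemma is the central computation. Its constant $B$ depends neither on $m$ nor on $D$.

LEMMA 3. *Let $B=R(1+AF)+F(1+2A+A\log A)$. On $D$,*

$$QV\le B-\sum_{j=1}^m\Bigl(H_j+\frac{G_j}{h_j}\Bigr).$$

PROOF. Apply Lemma 2(iii) with $u=x_r+m$ and $v=b_r^j$. Here $AF/u\le AF/m$. By (7) and $h_j\ge m^2$,

$$\frac uv\,Qv=\frac{x_r+m}{h_j}\Bigl(1-\frac{a_r}{b_r^j}\Bigr)\le\frac{x_r}{h_j}\Bigl(1-\frac{a_r}{b_r^j}\Bigr)+\frac1m.$$

Summing over $r\in\mathcal R$, and using (5) and $b_0^j=1$, we obtain

$$QW_j\le\sum_{r,s}f_{rs}a_r\log\frac{b_s^j}{b_r^j}-\frac{G_j}{h_j}+\frac{R(1+AF)}m.$$

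Since $b^{m+1}=\mathbf 1$,

$$\sum_{j=1}^m\log\frac{b_s^j}{b_r^j}=\log b_s^1+\sum_{j=1}^m\log\frac{b_s^{j+1}}{b_r^j}.$$

As $a_r\log b_s^1\le A\log A$, it follows that

$$\sum_{j=1}^mQW_j\le\sum_{j=1}^m\sum_{r,s}f_{rs}a_r\log\frac{b_s^{j+1}}{b_r^j}-\sum_{j=1}^m\frac{G_j}{h_j}+R(1+AF)+FA\log A.\tag{11}$$

Now take $u=b_r^j$ and $v=b_s^{j+1}$. By (7), $h_jQu=u-a_r$. Also, $h_jQv$ equals $(v-a_s)/m$ if $j<m$, and equals $0$ if $j=m$. Since $(1-u/v)(v-a_s)\ge-u-a_s\ge-2A$, Lemma 2(ii) gives

$$h_jQ[I(u,v)]\ge(u-a_r)\log\frac uv-\frac{2A}m.$$

By the definition of $I$, this is the same as

$$a_r\log\frac vu-h_jQ[I(u,v)]\le v-u-I(u,v)+\frac{2A}m.\tag{12}$$

Multiply (12) by $f_{rs}$ and sum over $r$, $s$ and $j$. By (6), the terms $v-u$ telescope:

$$\sum_{j=1}^m\sum_{r,s}f_{rs}(b_s^{j+1}-b_r^j)=\sum_{r=0}^R\nu_r(1-b_r^1)\le F.$$

The right-hand sides of (12) thus contribute at most $F-\sum_jH_j+2AF$. Combining this with (11) proves the lemma. □

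It remains to show that the subtracted sum is large. Let $f_*$ be the smallest positive $f_{rs}$, and put $c=f_*\varepsilon^2/R^2$.

LEMMA 4. *If $m=kR$ for an integer $k\ge1$, then at every state $x$,*

$$\sum_{j=1}^m\Bigl(H_j+\frac{G_j}{h_j}\Bigr)\ge\min\Bigl\{kc,\ \frac{\varepsilon|x|}{h_m}\Bigr\}.$$

PROOF. All the terms are nonnegative. Suppose first that $\max_rb_r^j\le(1+\varepsilon)^2$ for some $j\le m$. Lemma 1 and (4) give $\sum_{r\in\mathcal R}x_ra_r\ge(1+\varepsilon)^3|x|$. Hence $G_j\ge\varepsilon|x|$, which suffices because $h_j\le h_m$.

Otherwise, split $\{1,\dots,m\}$ into $k$ blocks of $R$ consecutive integers, and let $j$ be the first element of a block. Choose a type $r_0$ with $b_{r_0}^j>(1+\varepsilon)^2$, and a path $r_0,r_1,\dots,r_\ell=0$ with $\ell\le R$ and all $f_{r_ir_{i+1}}>0$. The numbers $(b_{r_i}^{j+i})^{1/2}$, $0\le i\le\ell$, start above $1+\varepsilon$ and end at $1$. So two consecutive ones, say those with indices $i$ and $i+1$, differ by at least $\varepsilon/R$. By Lemma 2(i), $H_{j+i}\ge c$. Since $j+i$ belongs to the block, each of the $k$ blocks contributes at least $c$. □

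PROOF OF THEOREM 2. Choose

$$k=\lceil(B+1)/c\rceil,\qquad m=kR,\qquad N=(B+1)\,m^{m+1}/\varepsilon.$$

For an integer $n$, take $D=\{x:N<|x|<n\}$. Lemmas 3 and 4 give $QV\le-1$ on $D$. The function $V$ vanishes off the finite set $D$, so it is bounded. Dynkin's formula yields

$$\mathbf E_x(\tau\wedge t)\le V(x)-\mathbf E_xV(X(\tau\wedge t)).$$

The right-hand side is bounded in $t$, so $\tau$ is almost surely finite. Letting $t\to\infty$ and using $V(X(\tau))=0$, we get

$$\mathbf E_x\tau\le V(x)\le\sum_{j=1}^mW_j(x)\le m\,(|x|+mR)\log A.$$

The last bound does not depend on $n$. Since the jump rates are bounded, $\tau$ increases to $T$ as $n\to\infty$. The result follows by monotone convergence. □

PROOF OF THEOREM 1. The set $S=\{x:|x|\le N\}$ is finite. By irreducibility, there is $p>0$ with $\mathbf P_x(X(1)=0)\ge p$ for all $x\in S$. Moreover, $\mathbf E_x|X(1)|\le N+\nu_0$ for $x\in S$.

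Starting in $S$, let the process run for one unit of time, and then until it is again in $S$. By Theorem 2, the mean duration of such a trial is bounded uniformly in its starting point. Each trial visits the empty state with conditional probability at least $p$. Together with Theorem 2, this shows that the empty state is reached in finite mean time from every state. Only finitely many states can be entered from the empty state in one jump, so its mean return time is finite. The irreducible process $X$ is therefore ergodic. □

REMARK 2. The constants in Theorem 2 are very large, and are not meant as performance estimates. They are, however, explicit, and they are the same for all capacity regions satisfying (4).

**4. Phase-type service distributions.** Suppose now that users of type $r$ arrive as a Poisson process of rate $\nu_r$, share the rate $\lambda_r^{\mathrm{PF}}(x)$ equally, and leave after one service. Their requirement is the absorption time of a Markov chain on a finite set of transient phases, and has mean $\beta_r$. Phases that are never visited are discarded. Let $x_{ri}$ count the users of type $r$ in phase $i$. The reduction below is that of [10].

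THEOREM 3 ([10], Theorem 5). *If $(\nu_r\beta_r)_{r\in\mathcal R}\in\mathring{\mathcal C}$, then the process $(x_{ri})$ is ergodic.*

PROOF. Regard the pairs $(r,i)$ as types, and phase changes as routing. Use the capacity region

$$\widehat{\mathcal C}=\Bigl\{(\lambda_{ri})\ge0:\Bigl(\sum_i\lambda_{ri}\Bigr)_{r\in\mathcal R}\in\mathcal C\Bigr\}.$$

For $x_r>0$ and a given total $\lambda_r=\sum_i\lambda_{ri}$, the sum $\sum_ix_{ri}\log\lambda_{ri}$ is maximized by $\lambda_{ri}=\lambda_rx_{ri}/x_r$. The maximum is $x_r\log\lambda_r$ plus a term depending only on the state. So proportional fairness on $\widehat{\mathcal C}$ is exactly the allocation just described.

The load of $(r,i)$ is $\nu_r$ times the mean amount of service that a user receives in phase $i$. These loads are positive, and their sum over $i$ is $\nu_r\beta_r$. The load vector is therefore interior to $\widehat{\mathcal C}$, and Theorem 1 applies. □

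**5. Comparison with balanced fairness.** The balanced fair allocation of Bonald and Proutière [2] is $\lambda_r^{\mathrm{BF}}(x)=\psi(x-e_r)/\psi(x)$. Here $\psi(0)=1$, $\psi$ vanishes outside $\mathbb Z_+^{\mathcal R}$, and at all other states

$$\psi(x)=\min\bigl\{t>0:(\psi(x-e_r)/t)_{r\in\mathcal R}\in\mathcal C\bigr\}.$$

Put $\phi=-\log\psi$. Let $\delta(x)$ be the value of the maximum in (1), which is denoted $\delta_K^*(x)$ in [10].

THEOREM 4 ([10], Theorem 6). *For every $x\in\mathbb Z_+^{\mathcal R}$,*

$$0\le\phi(x)-\delta(x)\le\sum_{r\in\mathcal R}\sum_{n=1}^{x_r}\frac1n.$$

PROOF. The case $x=0$ is trivial. Fix $x\ne0$ and write $\lambda=\lambda^{\mathrm{PF}}(x)$. Sums and products below range over the types with $x_r>0$. For $0\le y\le x$, put $g(y)=\psi(y)\prod_r\lambda_r^{y_r}$, and let $g$ vanish outside the orthant. Then $\phi(x)-\delta(x)=-\log g(x)$.

We first show by induction that $g\le1$. We have $g(0)=1$. If $y\neq0$ and $g(y-e_r)\le1$ for all $r$, then the vector with coordinates $\psi(y-e_r)\prod_s\lambda_s^{y_s}$ is dominated by $\lambda$. It thus lies in $\mathcal C$, and the definition of $\psi$ gives $g(y)\le1$. This proves the first inequality.

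For the second, differentiate the objective in (1) at $\lambda$ in the direction of a point $\eta\in\mathcal C$. This gives Kelly's condition $\sum_rx_r\eta_r/\lambda_r\le|x|$. With $\eta=\lambda^{\mathrm{BF}}(y)$ it reads

$$g(y)\ge\sum_r\frac{x_r}{|x|}\,g(y-e_r).$$

Let $\theta(n)=e^{-n}n^n/n!\le1$, with $\theta(0)=1$. Iterating the last inequality down to the origin yields

$$g(x)\ge|x|!\prod_r\frac{(x_r/|x|)^{x_r}}{x_r!}=\frac{\prod_r\theta(x_r)}{\theta(|x|)}\ge\prod_r\theta(x_r).$$

Finally, $\log\theta(1)=-1$, and for $n\ge2$,

$$\log\frac{\theta(n)}{\theta(n-1)}=-1+(n-1)\log\frac n{n-1}\ge-\frac1n.$$

Summing over $n$ and $r$ completes the proof. □

The stationary measures of balanced fairness and of the modified proportional fairness of [10] are $e^{-\phi(x)}\prod_r\rho_r^{x_r}$ and $e^{-\delta(x)}\prod_r\rho_r^{x_r}$, respectively. By Theorem 4 they differ by a factor at most polynomial in $|x|$. Under (3) they therefore have the same large deviations asymptotics, as found in [10].

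## APPENDIX: PROOF OF LEMMA 2

The inequality $\log t\le t-1$ gives

$$u\log(u/v)=-2u\log\sqrt{v/u}\ge2u-2\sqrt{uv},$$

which is (i). Applied with $t=u/v$, it also gives $I(u,v)\le(u-v)^2/v$.

Let $u,v$ and $u',v'$ be the values of the two functions before and after a jump. Expanding the definition of $I$ shows that

$$I(u',v')-I(u,v)=(u'-u)\log\frac uv+\Bigl(1-\frac uv\Bigr)(v'-v)+I\Bigl(u',\frac{uv'}v\Bigr)$$

and

$$u'\log v'-u\log v=(u'-u)\log v+\frac uv\,(v'-v)+I(u',u)-I\Bigl(u',\frac{uv'}v\Bigr).$$

Multiply each identity by the rate of the jump, and sum over all jumps. Since $I\ge0$, the first identity gives (ii). The second gives (iii), because $I(u',u)\le(u'-u)^2/u\le1/u$ and the total jump rate is at most $AF$. □

## REFERENCES

[1] BONALD, T. and MASSOULIÉ, L. (2001). Impact of fairness on Internet performance. In *Proceedings of ACM Sigmetrics* 82–91.

[2] BONALD, T. and PROUTIÈRE, A. (2003). Insensitive bandwidth sharing in data networks. *Queueing Systems* **44** 69–100.

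[3] BRAMSON, M. (1996). Convergence to equilibria for fluid models of head-of-the-line proportional processor sharing queueing networks. *Queueing Systems* **23** 1–26.

[4] BRAMSON, M., D'AURIA, B. and WALTON, N. (2014). Proportional switching in FIFO networks. arXiv:1412.4390.

[5] DAI, J. G. and HARRISON, J. M. (2020). *Processing Networks: Fluid Models and Stability.* Cambridge Univ. Press.

[6] DE VECIANA, G., LEE, T. J. and KONSTANTOPOULOS, T. (1999). Stability and performance analysis of networks supporting services with rate control—could the Internet be unstable? In *Proc. IEEE Infocom.*

[7] JONCKHEERE, M. and LÓPEZ, S. (2012). Large deviations of the stationary measure of networks under proportional fair allocations. arXiv:1207.5908.

[8] KELLY, F. (1997). Charging and rate control for elastic traffic. *Eur. Trans. Telecommun.* **8** 33–37.

[9] KUSHNER, H. J. (1984). *Approximation and Weak Convergence Methods for Random Processes, with Applications to Stochastic Systems Theory.* MIT Press.

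[10] MASSOULIÉ, L. (2007). Structural properties of proportional fairness: Stability and insensitivity. *Ann. Appl. Probab.* **17** 809–839. arXiv:0707.4542.

[11] MINTY, G. J. (1962). Monotone (nonlinear) operators in Hilbert space. *Duke Math. J.* **29** 341–346.

[12] SHNEER, S. and STOLYAR, A. (2018). Stability and moment bounds under utility-maximising service allocations: Finite and infinite networks. arXiv:1812.01435.

[13] VLASIOU, M., ZHANG, J. and ZWART, B. (2014). Insensitivity of proportional fairness in critically loaded bandwidth sharing networks. arXiv:1411.4841.

[14] WALTON, N. (2014). Concave switching in single and multihop networks. arXiv:1404.2725.
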